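# The Wired π-calculus Defines Exactly the Computable Concurrent Strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** AWπ is a dialect of the asynchronous π-calculus in which wires are identities, so that processes modulo barbed congruence form a category. We show that this category is isomorphic to a category of computable strategies modulo weak bisimilarity. A strategy is a transition system satisfying three axioms from concurrent games: receptivity, courtesy and secrecy. The interpretation is *fully abstract* for weak barbed congruence, at all types and without image-finiteness. It is also *universal*: every computable strategy is denoted by a finite process. For finitary strategies, universality holds up to divergence-preserving branching bisimilarity. Computable strategies on event structures yield the same behaviours. It follows that AWπ is maximal: every computable behaviour for which wires are identities can already be written in AWπ.

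## 1 Introduction

Game semantics describes a program by the messages it exchanges with its environment, and the π-calculus is a language for writing such exchanges down. A language and a game model match when two theorems hold. *Full abstraction* says that programs are contextually equivalent exactly when their strategies are equivalent. *Universality* says that every computable strategy is denoted by a program. For PCF, both go back to the founding papers of the subject [2, 12].

For name-passing concurrency the reference equivalence is weak barbed congruence, and only parts of such a match are known. Existing game-semantic results (1) concern a coarser equivalence, such as may testing [14, 22] or fair testing [9]; (2) concern a session-typed calculus, with definability for finite strategies [8]; or (3) give full abstraction at second-order interfaces only [7]. One obstacle is that strategies are invariant under composition with copycat, while processes in general are not invariant under composition with a wire $!a(x).\overline b\langle x\rangle$.

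Sakayori, Sangiorgi, Castellan and Clairambault [21] removed this obstacle. In their calculus AWπ every name is used either for input or for output, and an input name has at most one owner (the *1-input property*). Wires are then identities, and processes form a compact closed category $\mathbf{Proc}$. The authors suggest that AWπ could serve as a syntax for concurrent strategies. They do not give a model, however. Their labelled characterisation of barbed congruence assumes image-finiteness, and their expressiveness theorem holds for closed processes up to mutual similarity. It is therefore open whether AWπ captures the strategies or just some of them, and how much the 1-input property gives away.

In this paper we prove that the match is exact:
$$
\frac{\text{AW}\pi\text{ processes}}{\text{barbed congruence}}\;\cong\;\frac{\text{computable strategies}}{\text{weak bisimilarity}}\qquad\text{as compact closed categories.}
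$$
The right-hand side is defined without processes and without quantifying over contexts. To our knowledge, this is the first game model of a name-passing calculus with replication that is both universal and fully abstract for weak barbed congruence.

The main difficulty is universality. A strategy may choose atomically among unboundedly many alternatives, some of which depend on messages still to arrive. An AWπ process cannot wait on two names at once or test for the absence of a message. Making the choice in stages would create partial commitments, which bisimilarity detects. Our solution directs all incoming messages to one mailbox, to which the process also posts a proposal for each alternative it currently knows. Receiving a proposal is the only step that commits the process. Receiving anything else merely renews the proposals.

Universality in turn gives completeness. We describe one observer as a transition system, show that it separates all non-bisimilar behaviours, and obtain from universality a process that implements it.

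**Plan of the paper.**

1. Section 2 recalls AWπ, and Section 3 defines strategies.
2. Section 4 interprets processes as strategies, and proves compositionality and soundness.
3. Section 5 proves universality, and Section 6 proves full abstraction.
4. Section 7 derives the isomorphism of categories and the maximality of AWπ.
5. Section 8 shows that strategies on event structures give the same behaviours.

The longer verifications are in the appendices. In short, the 1-input property costs nothing beyond what the wire law itself demands.

## 2 Syntax and Reduction Semantics

This section recalls the extended calculus of [21, §7], on which $\mathbf{Proc}$ is built. Its base types are left unspecified there; we take $\mathsf{unit}$ as the only one.

**Grammar.**
$$
\begin{aligned}
P ::={}& 0 \;\mid\; P\,|\,Q \;\mid\; a(x).P \;\mid\; !a(x).P \;\mid\; \overline a\langle v\rangle \;\mid\; (\nu a\,a^*)P\\
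\mid{}\;& \mathsf{let}\ (x_1,\dots,x_n)=v\ \mathsf{in}\ P \;\mid\; \mathsf{case}\ v\ \mathsf{of}\ \{\mathsf{inl}\,x\to P;\ \mathsf{inr}\,y\to Q\}\\
v ::={}& x \;\mid\; \star \;\mid\; (v_1,\dots,v_n) \;\mid\; \mathsf{inl}\,v \;\mid\; \mathsf{inr}\,v
\end{aligned}
$$
A restriction creates a *channel*, made of an input name (I-name) and an output name (O-name). We write $a^*$ for the companion of $a$, whatever its polarity, and abbreviate the restriction to $\nu a$.

**Types.** Channel types and value types are
$$
A ::= \mathsf iV \mid \mathsf oV \mid \mathsf{li}V \mid \mathsf{lo}V,\qquad V ::= \mathsf{unit}\mid A\mid V_1\times\dots\times V_n\mid V_1+V_2 .
$$
We call $V$ the *payload* of the channel type. The types $\mathsf{li}V$ and $\mathsf{lo}V$ are *affine*. Duality $A^\perp$ exchanges input and output. A type is *copyable* if it is built from $\mathsf{unit}$ and types $\mathsf oV$ by products and sums. The typing rules of [21] enforce the following discipline.

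- A name of non-copyable type goes to at most one component of a parallel composition or tuple.
- The free names of the body of a replication, other than its parameter, are copyable.
- An affine name is used at most once. A name of type $\mathsf iV$ remains available after an input on it.
- Any name may be discarded.

An *interface* $\Gamma$ is a finite map from names to channel types.

**Reduction and barbed congruence.** Reduction is generated by
$$
\nu a\,(a(x).P\mid \overline{a^*}\langle v\rangle\mid Q)\longrightarrow \nu a\,(P\{v/x\}\mid Q),
$$
the analogous rule for replicated input, and the rules for the two destructors. It is closed under parallel composition, restriction and structural congruence $\equiv$, and it preserves typing.

*Success names* $\omega$ have type $\mathsf o\,\mathsf{unit}$. They are reserved for contexts and are never restricted. A process is *closed* if it has no other free names, and it has the *barb* $\omega$ if it contains an unguarded output at $\omega$. Barbed bisimilarity $\dot\approx$ is the largest symmetric relation in which a reduction is matched by zero or more reductions, and a barb by the same barb after zero or more reductions. For $\Gamma\vdash P,Q$, we write $P\cong_\Gamma Q$ if $C[P]\mathrel{\dot\approx}C[Q]$ for every well-typed closing context $C$.

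## 3 Strategies

The goal of this section is to define the model. Processes play no part in it.

### 3.1 Transition systems over types

A *shape* $p$ of $V$ is a value of type $V$ with a hole in place of each component of channel type. A type has finitely many shapes. Every value whose names have channel types is uniquely of the form $p[\tilde b]$.

A *move at* $\Gamma$ is an expression $m=a(p,\tilde k)$. Its *subject* $a$ is a name of $\Gamma$, and $p$ is a shape of the payload of $a$. The move *introduces* the distinct new names $\tilde k$, one for each hole. It is an *input* or an *output* according to the type of $a$.

The interface $\Gamma\cdot m$ is obtained from $\Gamma$ by removing $a$ if it is affine, and adding $\tilde k$. Each $k_j$ gets the type of its hole if $m$ is an input, and the dual type if $m$ is an output. Thus $m$ is also a move at $\Gamma^\perp$, with the opposite polarity, and $\Gamma^\perp\cdot m=(\Gamma\cdot m)^\perp$.

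**Definition 1.** A *system* is a labelled transition system with an initial state, in which every state $s$ has an interface $\Gamma_s$, subject to the following conditions.

- If $s\xrightarrow{\tau}s'$, then $\Gamma_{s'}=\Gamma_s$. Any other label of a transition $s\to s'$ is a move $m$ at $\Gamma_s$, and $\Gamma_{s'}=\Gamma_s\cdot m$.
- Permutations of names act on states, respecting interfaces and transitions. A permutation that fixes every name of $\Gamma_s$ fixes $s$.

So names that occur in a state but not in its interface are bound. Introduced names can be chosen freely, and we always take them fresh. The interface of a system is that of its initial state.

A system is *effective* if its states have numerical codes (possibly several each) from which one can compute:

- the interface;
- a code for any renaming of the state;
- an enumeration of the outgoing transitions, complete up to the choice of introduced names.

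It is *finitary* if, moreover, this enumeration is a computable finite list and no infinite path consists only of outputs.

We write $\approx$ for weak bisimilarity and $\simeq$ for divergence-preserving branching bisimilarity [11], both between states with equal interfaces. Recall that $s\simeq t$ if $s$ and $t$ are related by a branching bisimulation with the following property: whenever a state has an infinite $\tau$-path all of whose states are related to $u$, the state $u$ has a non-empty $\tau$-path to a state related to one of them. Both relations are equivalences, and ${\simeq}\subseteq{\approx}$.

We shall use one proof technique repeatedly. Declare some $\tau$-transitions of $S$ *administrative*. An *implementation* of $T$ by $S$ is a relation $\mathcal R$, containing the pair of initial states, such that $s\mathrel{\mathcal R}t$ implies:

- **(I1)** If $s\to s'$ is administrative, then $s'\mathrel{\mathcal R}t$. Any other $s\xrightarrow{\alpha}s'$ is matched by some $t\xrightarrow{\alpha}t'$ with $s'\mathrel{\mathcal R}t'$.
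- **(I2)** Each $t\xrightarrow{\alpha}t'$ is matched from $s$ by administrative steps followed by one $\alpha$-step, ending in some $s'\mathrel{\mathcal R}t'$.

The implementation is *terminating* if there is no infinite administrative path.

**Lemma 2.** If $S$ implements $T$, then $S\approx T$. If the implementation is terminating, then $S\simeq T$.

*Proof.* By (I1) and (I2), $\mathcal R\cup\mathcal R^{-1}$ is a branching bisimulation. Every $\tau$-step of $T$ is matched by a non-empty path. Under termination, every infinite $\tau$-path of $S$ contains a non-administrative step, and $T$ matches this by a step. ∎

### 3.2 The axioms

**Definition 3.** A *strategy* is a system whose states satisfy the following axioms.

- **Receptivity.** For every input $m$ at $\Gamma_s$, there is exactly one $s'$ with $s\xrightarrow{m}s'$.
- **Courtesy.** Let $s\xrightarrow{\alpha}\xrightarrow{\beta}s'$, where $\alpha$ is an output or $\beta$ is an input. Unless $\alpha$ introduces the subject of $\beta$, we have $s\xrightarrow{\beta}\xrightarrow{\alpha}s'$.
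- **Secrecy.** Let $s\xrightarrow{o}s_1$ with $o$ an output, and let $s\xrightarrow{\alpha}s_2$. Either the two transitions differ only in their introduced names, or $s_1\xrightarrow{\alpha}s_3$ and $s_2\xrightarrow{o}s_3$ for some $s_3$.

For example, a direct choice between two outputs violates secrecy. A strategy must make that choice by a $\tau$-step.

Let $S$ and $T$ have interfaces $\Gamma,\Xi$ and $\Xi^\perp,\Theta$, with $\Gamma$ and $\Theta$ disjoint. Their *composition* $S\parallel T$ has interface $\Gamma,\Theta$. Its states are pairs $s\parallel t$ in which the shared names are bound. Either component may perform a $\tau$-step, or a move with an unshared subject, on its own. A move with a shared subject is performed by both components together and is labelled $\tau$; the names it introduces become shared.

Composition preserves effective and finitary systems. It preserves $\approx$ and $\simeq$ by the usual arguments for parallel composition and hiding.

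**Lemma 4.** Suppose that each of $S$ and $T$ is either a strategy or has only shared names. Then $S\parallel T$ is a strategy.

### 3.3 Buffers

For a system $S$ with initial state $s_0$, the system $\mathrm{Buf}(S)$ places unordered buffers around $S$. Its states are the triples $(s,I,O)$ reachable from $(s_0,\emptyset,\emptyset)$, where $I$ is a finite multiset of inputs and $O$ a finite multiset of outputs. The interface is initially that of $S$, and is updated by visible moves. The transitions are:
$$
\begin{array}{lll}
\textsf{recv} & (s,I,O)\xrightarrow{m}(s,I+m,O) & \text{for each input } m \text{ at the current interface}\\
\textsf{send} & (s,I,O+o)\xrightarrow{o}(s,I,O) & \text{if the subject of } o \text{ is in the current interface}\\
\textsf{take} & (s,I+m,O)\xrightarrow{\tau}(s',I,O) & \text{if } s\xrightarrow{m}s'\\
\textsf{emit} & (s,I,O)\xrightarrow{\tau}(s',I,O+o) & \text{if } s\xrightarrow{o}s' \text{ is an output}\\
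\textsf{step} & (s,I,O)\xrightarrow{\tau}(s',I,O) & \text{if } s\xrightarrow{\tau}s'.
\end{array}
$$
The next lemma adapts a result of Selinger [24] to moves that introduce names. Lemmas 4 and 5 are proved in Appendix A.

**Lemma 5 (Absorption).** If $S$ is a strategy, then $\mathrm{Buf}(S)\approx S$. If $S$ is also finitary, then $\mathrm{Buf}(S)\simeq S$.

## 4 LTS and Soundness

This section interprets processes as strategies. The environment refers to the names it holds through *handles*, so it never learns whether two of them are equal.

We extend the syntax with inert *tags* $\langle k\mapsto b\rangle$, meaning that the environment holds the name $b$ under the handle $k$. A *frame* with interface $\Gamma$ is a well-typed term
$$
K=\nu\tilde c\,\Big(P\;\Big|\;\prod_{k\in\Gamma}\langle k\mapsto b_k\rangle\Big),
$$
taken up to $\equiv$. Its only free names are the handles, which occur only on the left of tags. The tag of $k$ is typed as one use of $b_k$ at type $\Gamma(k)^\perp$.

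The $\tau$-transitions of a frame are its reductions. Its inputs and outputs are, respectively,
$$
\begin{aligned}
\nu\tilde c\,(R\mid\langle k\mapsto b\rangle)&\xrightarrow{k(p,\tilde k)}\nu\tilde c\,\tilde x\,\big(R\mid\langle k\mapsto b\rangle\mid\overline b\langle p[\tilde x]\rangle\mid\textstyle\prod_j\langle k_j\mapsto x_j^*\rangle\big),\\
\nu\tilde c\,(R\mid\langle k\mapsto b\rangle\mid\overline{b^*}\langle p[\tilde y]\rangle)&\xrightarrow{k(p,\tilde k)}\nu\tilde c\,\big(R\mid\langle k\mapsto b\rangle\mid\textstyle\prod_j\langle k_j\mapsto y_j\rangle\big).
\end{aligned}
$$
Here $R$ includes the other tags, and the tag of $k$ is deleted if $k$ is affine. For $\Gamma\vdash P$, where $\Gamma$ has names $k_1,\dots,k_n$, the system $\llbracket P\rrbracket$ has initial state
$$
\nu\tilde a\,\big(P\{\tilde a/\tilde k\}\mid\textstyle\prod_i\langle k_i\mapsto a_i^*\rangle\big).
$$

**Lemma 6.** $\llbracket P\rrbracket$ is a finitary strategy.

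*Proof.* An input is always possible and has a unique result. It only adds a message and tags, so it can be moved before any transition that does not introduce its subject. An output only removes a message and adds tags, so it can be postponed past any transition that does not use the new handles. This gives receptivity and courtesy.

For secrecy, suppose that a message at $b^*$ can be output. A tag holds the I-name $b$, so by the 1-input property no reduction and no other handle can consume the message. If $b$ is affine, there is no other message at $b^*$. Hence the output commutes with every transition except the output of the same message.

Finally, a frame has finitely many redexes, messages and input moves up to introduced names. Each output decreases the number of unguarded messages. ∎

Let $\Gamma,\Xi\vdash P$, and let $K$ be a frame with interface $\Xi^\perp,\Theta$. We form the frame $K[P]$ by replacing the tags $\langle k\mapsto b_k\rangle$ for $k\in\Xi$ with $P\{\tilde b/\tilde k\}$, and treating the names of $\Gamma$ as in $\llbracket P\rrbracket$. In particular $\llbracket Q\rrbracket[P]=\llbracket P;Q\rrbracket$, where $P;Q$ connects each shared name of $P$ to the corresponding name of $Q$ by a restriction. This is composition in $\mathbf{Proc}$.

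**Theorem 7 (Compositionality).** $\llbracket P\rrbracket\parallel K\simeq K[P]$. In particular, $\llbracket P\rrbracket\parallel\llbracket Q\rrbracket\simeq\llbracket P;Q\rrbracket$.

On the left, names are relayed through chains of handles. On the right, they are passed directly. The proof, in Appendix B, contracts the chains.

For systems whose interface consists of success names, we define $\dot\approx$ from the $\tau$-steps, taking as barbs the available outputs. Then ${\approx}\subseteq{\dot\approx}$. For closed processes, $P\mathrel{\dot\approx}Q$ holds if and only if $\llbracket P\rrbracket\mathrel{\dot\approx}\llbracket Q\rrbracket$.

**Theorem 8 (Soundness).** If $\Gamma\vdash P,Q$ and $\llbracket P\rrbracket\approx\llbracket Q\rrbracket$, then $P\cong_\Gamma Q$.

*Proof.* Let $\tilde k$ be the names of $\Gamma$. Allow frames $D$ to contain placeholders $\square(\tilde b)$, typed as one use of each $b_i$ at type $\Gamma(k_i)$. Write $D\{P\}$ for the result of replacing every placeholder by $P\{\tilde b/\tilde k\}$.

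A frame with $P$ inserted at an *unguarded* placeholder has the form $K[P]$, where $K$ has tags in that position. By Theorem 7,
$$K[P]\approx\llbracket P\rrbracket\parallel K\approx\llbracket Q\rrbracket\parallel K\approx K[Q].$$
So $P$ and $Q$ may be exchanged at unguarded placeholders, one at a time.

Let $\mathcal R$ be the symmetric closure of the set of pairs $(D\{P\},D\{Q\})$, and suppose $D\{P\}\xrightarrow{\alpha}K_1$. Obtain $D_0$ by filling the unguarded placeholders of $D$ with $P$. Then $D_0\{P\}=D\{P\}$ and $D_0\{Q\}\approx D\{Q\}$. All placeholders of $D_0$ are guarded, so there is $D_1$ with $K_1=D_1\{P\}$ and $D_0\{Q\}\xrightarrow{\alpha}D_1\{Q\}$. Hence $D\{Q\}$ weakly matches the transition and reaches some $K_2$ with $K_1\mathrel{\mathcal R}D_1\{Q\}\approx K_2$. Challenges from $D\{Q\}$ are treated symmetrically.

Thus $\mathcal R$ is a weak bisimulation up to $\approx$ on the answering side only, and such a relation is contained in $\approx$ [23]. For a closing context $C$, take $D=\llbracket C[\square(\tilde k)]\rrbracket$. We obtain $\llbracket C[P]\rrbracket\approx\llbracket C[Q]\rrbracket$, and so $C[P]\mathrel{\dot\approx}C[Q]$. ∎

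## 5 Expressiveness: Universality

We now construct a process that runs an arbitrary effective system behind buffers.

**Theorem 9.** For every effective system $S$ with interface $\Gamma$, there is a process $\Gamma\vdash M_S$ with $\llbracket M_S\rrbracket\approx\mathrm{Buf}(S)$. If $S$ is finitary, then $M_S$ can be chosen so that $\llbracket M_S\rrbracket\simeq\mathrm{Buf}(S)$.

The process $M_S$ contains a sequential *controller*, which owns the input end of a private channel $\mathit{box}$, the *mailbox*. The controller computes with numbers and with lists of copyable values. Appendix C shows how to program this in AWπ. The names of $S$ are represented by numbers, called *keys*.

Only finitely many payload types $V$ occur within the types of $\Gamma$. The mailbox carries a finite sum type with three kinds of message:

- $\mathsf{go}(e,j)$, for numbers $e$ and $j$;
- $\mathsf{tick}$;
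- $\mathsf{msg}(k,v)$, for a key $k$ and a value $v:V$, with one summand for each $V$.

To *install* a name $x$ under the key $k$, the controller acts as follows.

- If $x$ is an I-name, it spawns the *listener* $!x(y).\overline{\mathit{box}}\langle\mathsf{msg}(k,y)\rangle$.
- If $x$ is an O-name with payload $V$, it creates a fresh $r:\mathsf oV$ and spawns the *proxy* $!r^*(y).\overline x\langle y\rangle$. It stores $(k,r)$ in a table for $V$.

In both cases the replication is omitted if $x$ is affine. After installation, the controller needs to remember only copyable data about $x$.

The controller keeps a code for a state $s$ of $S$, a multiset $J$ of inputs, two counters $e$ and $n$, and a supply of unused keys. Its *options* are the transitions of $s$ labelled by $\tau$, by an output, or by an input in $J$. Introduced names are renamed to those recorded in $J$ for an input, and to unused keys for an output. If $S$ is not finitary, only the transitions found in the first $n$ steps of the enumeration count as options.

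Initially $s$ is the initial state, $J$ is empty, and the names of $\Gamma$ are installed. If $S$ is not finitary, the mailbox contains a $\mathsf{tick}$. The controller then runs the following program.

**Offer.** Increment $e$ and list the options. For the $j$-th option, post $\mathsf{go}(e,j)$ to the mailbox. Go to Wait.

**Wait.** Receive one message from the mailbox.

- **(a)** On $\mathsf{go}(e',j)$ with $e'\ne e$, go to Wait.
- **(b)** On $\mathsf{msg}(k,p[\tilde x])$, install $\tilde x$ under unused keys $\tilde k$. Add $k(p,\tilde k)$ to $J$ and go to Offer.
- **(c)** On $\mathsf{tick}$, increment $n$, post $\mathsf{tick}$ and go to Offer.
- **(d)** On $\mathsf{go}(e,j)$, replace $s$ by the target of option $j$. If the option is an input, remove it from $J$. If it is an output $k(p,\tilde k)$, create channels $\tilde x$, send $p[\tilde x]$ to the table entry for $k$, and install $\tilde x^*$ under $\tilde k$. Go to Offer.

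Cases (a)–(c) lose no behaviour, while case (d) performs a whole transition of $S$ in one irrevocable step. Appendix C turns this observation into an implementation, which proves Theorem 9. Together with Lemma 5, we obtain the following.

**Theorem 10 (Universality).** Every effective strategy is weakly bisimilar to $\llbracket P\rrbracket$ for some process $P$. Up to $\simeq$, the systems $\llbracket P\rrbracket$ are exactly the finitary strategies.

## 6 Completeness for Barbed Congruence

The goal here is to prove the converse of Theorem 8. We follow Fournet and Gonthier [10] in using one observer, which reveals numbers through its branching structure.

Fix $\Gamma$. A *play* $h$ is a sequence of moves that can be performed in succession from $\Gamma$. Let $\#h$ be a computable number that identifies $h$ up to its introduced names. The system $\mathit{Obs}$ has interface $\Gamma^\perp,\omega_0,\dots,\omega_4$ and initial state $W_\varepsilon$. Its transitions are the following, closed under renaming:
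$$
\begin{gathered}
W_h\xrightarrow{m}W_{hm}\ \ (hm\text{ a play}),\qquad W_h\xrightarrow{\tau}Y_{\#h},\qquad W_h\xrightarrow{\tau}Z_4,\\
Y_n\xrightarrow{\tau}X_n^0,\qquad Y_n\xrightarrow{\tau}Z_3,\qquad X_{n+1}^i\xrightarrow{\tau}X_n^j\ \ (i,j\in\{0,1,2\},\ i\neq j),\qquad Z_i\xrightarrow{\omega_i}0 .
\end{gathered}
$$
Here $X_0^i=Z_i$ for $i\le2$, and each state carries the interface with which it is reached. The system is effective.

**Lemma 11 (Separation).** For any systems $S$ and $T$ with interface $\Gamma$, if $S\parallel\mathit{Obs}\mathrel{\dot\approx}T\parallel\mathit{Obs}$ then $S\approx T$.

*Proof.* Once the observer leaves the states $W_h$, it no longer synchronises. The composite is then barbed bisimilar to the observer's state alone, so we omit the other component. In this proof, "equivalent" means $\dot\approx$ and "reaches" refers to $\tau$-paths.

*The states $X_n^i$ are pairwise inequivalent.* We use induction on the level $n$. At level $0$ the barbs differ. Assume the claim up to level $n$. The state $X_{n+1}^i$ reaches two states of level $n$. A state of level at most $n$ reaches at most one such state, and none of higher level, so it is not equivalent to $X_{n+1}^i$. For $j\ne i$, the state $X_{n+1}^j$ reaches $X_n^i$. But $X_{n+1}^i$ reaches only itself and states of level at most $n$ other than $X_n^i$. None of these is equivalent to $X_n^i$.

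*A state equivalent to $Y_n$ is $Y_n$.* The $Y$-states are the only ones that can reach $\omega_3$ and one of $\omega_0,\omega_1,\omega_2$, but not $\omega_4$. If $n<n'$, then $Y_{n'}$ reaches $X_{n'}^0$. The states reached by $Y_n$ either can reach $\omega_3$ or are $X$-states of level at most $n$, so none matches $X_{n'}^0$.

*A state equivalent to $s\parallel W_h$ has the form $t\parallel W_{h'}$ with $\#h'=\#h$.* It has the form $t\parallel W_{h'}$, because only these states can reach both $\omega_3$ and $\omega_4$. It must reach $Y_{\#h}$, and the observer only extends its play. So $h'$ is a prefix of $h$, up to introduced names. By symmetry, $h$ is a prefix of $h'$.

Now relate $s$ and $t$ whenever $s\parallel W_h\mathrel{\dot\approx}t\parallel W_h$ for some $h$. Suppose $s\xrightarrow{m}s'$. Then $s\parallel W_h\xrightarrow{\tau}s'\parallel W_{hm}$. By the third claim, the matching path from $t\parallel W_h$ ends in $t'\parallel W_{hm}$, for a suitable choice of introduced names. Along this path, $t$ performs exactly the move $m$ and some $\tau$-steps. Moreover $s'$ and $t'$ are related. A $\tau$-step of $s$ is treated in the same way, with $h$ in place of $hm$. So the relation is a weak bisimulation. ∎

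**Theorem 12 (Full abstraction).** For all $\Gamma\vdash P,Q$, we have $P\cong_\Gamma Q$ if and only if $\llbracket P\rrbracket\approx\llbracket Q\rrbracket$.

*Proof.* One direction is Theorem 8. For the other, Theorem 9 gives a process $R$ with $\llbracket R\rrbracket\approx\mathrm{Buf}(\mathit{Obs})$. The context $[\cdot];R$ is closing for $\Gamma$, and
$$
\llbracket P;R\rrbracket\;\approx\;\llbracket P\rrbracket\parallel\mathrm{Buf}(\mathit{Obs})\;\mathrel{\dot\approx}\;\mathrm{Buf}(\llbracket P\rrbracket)\parallel\mathit{Obs}\;\approx\;\llbracket P\rrbracket\parallel\mathit{Obs}.
$$
The first step uses Theorem 7, and the last uses Lemmas 5 and 6.

For the middle step, a state of either system consists of a frame, a state of $\mathit{Obs}$, and the moves in transit in the two directions. The transitions are the same, except that on the left a success output first enters the buffer. Identifying $Z_i$ with "state $0$, with $\omega_i$ in the buffer" therefore gives a barbed bisimulation.

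The same chain holds for $Q$. So $P\cong_\Gamma Q$ implies $\llbracket P\rrbracket\parallel\mathit{Obs}\mathrel{\dot\approx}\llbracket Q\rrbracket\parallel\mathit{Obs}$, and Lemma 11 applies. ∎

## 7 A Category of Strategies

The objects of $\mathbf{Proc}$ are finite sequences of channel types. A morphism from $\Gamma$ to $\Theta$ is a process $\Gamma^\perp,\Theta\vdash P$, modulo barbed congruence and renaming. Composition is $P;Q$, tensor is parallel composition, and the identity $\mathit{id}$ is a parallel composition of wires. These data form a compact closed category [21, §8.1].

We define $\mathbf{Str}$ with the same objects. A morphism from $\Gamma$ to $\Theta$ is an effective strategy with interface $\Gamma^\perp,\Theta$, modulo $\approx$ and renaming. Composition is $\parallel$, and tensor is $\parallel$ with no shared names. Both are well defined by Lemma 4.

**Theorem 13.** $\mathbf{Str}$ is a compact closed category, and $\llbracket\cdot\rrbracket:\mathbf{Proc}\to\mathbf{Str}$ is an isomorphism of compact closed categories.

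*Proof.* On each hom-set, the map is well defined and injective by Lemma 6 and Theorem 12. It is surjective by Theorem 10. It preserves composition and tensor by Theorem 7. The identities, structural morphisms and laws of $\mathbf{Proc}$ therefore transfer to $\mathbf{Str}$. ∎

Say that a system $S$ satisfies the *wire law* if $S\parallel\llbracket\mathit{id}\rrbracket\approx S$. Here all names of $S$ are shared with $\llbracket\mathit{id}\rrbracket$, and the far ends of the wires are renamed back to the names of $S$.

**Theorem 14 (Maximality).** An effective system satisfies the wire law if and only if it is weakly bisimilar to $\llbracket P\rrbracket$ for some AWπ process $P$.

*Proof.* For any effective $S$, the system $S\parallel\llbracket\mathit{id}\rrbracket$ is an effective strategy, by Lemmas 4 and 6. By Theorem 10 it is definable, and hence so is $S$ if it satisfies the law. Conversely, each $\llbracket P\rrbracket$ satisfies the law by Theorem 13. ∎

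The system $S$ may come from a calculus with multiple receivers, synchronous output, mixed choice or join patterns. If its behaviour is effective and invariant under wires, these features add nothing to AWπ.

**Remark 15.** Theorem 7 and the second half of Theorem 10 hold up to $\simeq$. So testing by processes and testing by finitary strategies have the same power for every observation invariant under $\simeq$. The possibility of divergence is one such observation.

## 8 Strategies as Event Structures

This section relates our strategies to those of concurrent games [4, 20], with internal events [3] and symmetry [5].

The *game* of $\Gamma$ is an event structure built from typed *slots*. Each name of $\Gamma$ is a slot. A slot $c$ has events $(c,p,i)$, where $p$ is a shape of its payload and $i\in\mathbb N$ is a *copy index*, with $i=0$ if $c$ is affine. These events are negative if $c$ has an input type, and positive otherwise.

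An event opens a slot for each hole of its shape, typed as in $\Gamma\cdot m$. It is the *parent* of the events of those slots. Causality is the ancestor order. Distinct events with the same slot and index are in conflict, and conflict is inherited. The symmetries of the game are the isomorphisms between configurations that change only copy indices.

**Definition 16.** A *concurrent strategy* is a partial map $\sigma$ from an event structure $E$ to the game, which preserves configurations and is injective on each of them. An event of $E$ has the polarity of its image, and is *neutral* if it has no image. We require four conditions.

- *Receptivity.* If a negative event $a$ extends $\sigma x$, then exactly one event over $a$ extends the configuration $x$.
- *Courtesy.* If $e'$ depends immediately on $e$, and $e$ is positive or $e'$ is negative, then $\sigma e$ is the parent of $\sigma e'$.
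- *Secrecy.* If $e$ and $e'$ extend $x$ separately but not jointly, then they are both neutral or both negative.
- *Uniformity.* $E$ has a symmetry preserved by $\sigma$. This symmetry contains $\mathrm{id}_x\cup\{(e,e')\}$ whenever $e$ and $e'$ are negative extensions of $x$ whose images differ only in their copy index.

As usual, a symmetry is a family of bijections between finite configurations. It contains the identities and is closed under inverse, composition and restriction, and each member extends along every extension of its domain. We call $\sigma$ *computable* if its set of finite configurations and its domain are decidable, and the map is computable.

The system $\mathrm{sys}(\sigma)$ has states $(x,f)$, where $x$ is a finite configuration and $f$ names the open slots of $\sigma x$, omitting used affine slots. A transition adds one event. Its label is $\tau$ if the event is neutral, and otherwise the corresponding move, with the copy index forgotten. This definition also applies to the interaction $\sigma\circledast\sigma'$ of two strategies, in which synchronised events are kept as neutral events [3].

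**Proposition 17.**

1. If $\sigma$ is a concurrent strategy, then $\mathrm{sys}(\sigma)$ is strongly bisimilar to a strategy, which is effective if $\sigma$ is computable.
2. For every effective system $S$, there is a computable concurrent strategy $\sigma$ such that $\mathrm{sys}(\sigma)$ is strongly bisimilar to $\mathrm{Buf}(S)$.
3. $\mathrm{sys}(\sigma\circledast\sigma')$ is strongly bisimilar to $\mathrm{sys}(\sigma)\parallel\mathrm{sys}(\sigma')$.

The proof is in Appendix D. Combining the proposition with Lemmas 5 and 6 and Theorems 10 and 14 gives the full characterisation.

**Theorem 18.** At every interface, the following classes coincide up to weak bisimilarity:

1. the AWπ processes;
2. the effective strategies;
3. the computable concurrent strategies on event structures;
4. the effective systems that satisfy the wire law.

**Remark 19.** We do not claim that the defining process reproduces the causal order of an event structure, which barbed congruence does not observe. Also, $M_S$ uses tuples and sums, and we make no claim about the monadic fragment of AWπ.

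## 9 Related Work

The calculus, its wire law and the category $\mathbf{Proc}$ are due to Sakayori et al. [21]. They also observe that a race between messages implements internal choice, which is the basic mechanism of our mailbox.

The closest semantic result is by Castellan and Yoshida [8]. Their event-structure model of a synchronous session π-calculus is fully abstract for barbed congruence, and they prove finite definability of asynchronous strategies. Theorem 18 covers infinite strategies, with non-linear channels and arbitrary races. Castellan, Stefanesco and Yoshida [7] use a metalanguage based on differential linear logic to model a concurrent ML, with full abstraction at second order. Castellan, Hayman, Lasson and Winskel [6] obtain a process language from operations on strategies. The game models of [9, 14, 22] concern testing equivalences.

The axioms of Definition 3 are not new in substance. Receptivity and courtesy characterise invariance under copycat [4, 20], and secrecy accompanies internal events [3]. Paquet and Winskel [18] have recently characterised copycat invariance in the presence of symmetry. Selinger [24] gave similar axioms for transition systems invariant under buffers. What we add is that one finite syntax realises every computable system satisfying them.

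Transition systems over games are studied by Levy and Staton [15]. Our tags resemble the frames of the applied π-calculus [1] and the indirect references of Jeffrey and Rathke [13].

Definability of computable transition systems goes back to de Simone [25] and Phillips [19]. The $\mathsf{tick}$ message is a version of Phillips's use of divergence to simulate enumeration. Luttik and Yang [16] show that the synchronous π-calculus with choice specifies every reactive Turing machine up to $\simeq$. AWπ has neither choice nor synchronous output, and our moves create channels that the process must subsequently serve.

Removing image-finiteness by a universal context is due to Fournet and Gonthier [10], for the asynchronous π-calculus. Lemma 11 uses their idea. Here the observer is a semantic object, and universality supplies the process.

## A Additional material for Section 3

**Proof of Lemma 4.** Each instance of an axiom involves a visible move. This move belongs to a component with an unshared name, say $S$, which is therefore a strategy. Receptivity is inherited from $S$.

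In courtesy and secrecy there is a second transition. If it leaves $S$ idle, it commutes with the move. Otherwise it projects to a transition of $S$, and we apply the axiom of $S$, keeping the part played by $T$ unchanged. The side conditions carry over. Indeed, a synchronisation has a shared subject and introduces shared names, whereas a visible move has an unshared subject and introduces unshared names. ∎

**Proof of Lemma 5.** Write $s\xrightarrow{I}u$ for a path that performs the moves of $I$ in some order. We use three facts.

- **(F1)** In a path of inputs, or a path of outputs, a move whose subject is in the first interface can be brought to the front. This is repeated courtesy.
- **(F2)** Suppose $s\xrightarrow{I}u$ consists of inputs, and $s\xrightarrow{\alpha}s'$ is a $\tau$-step or an output. Then $s'\xrightarrow{I}u'$ and $u\xrightarrow{\alpha}u'$ for some $u'$. To see this, perform $I$ from $s'$ by receptivity, move it before $\alpha$ by courtesy, and use the uniqueness in receptivity.
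- **(F3)** Suppose $t\xrightarrow{O}u\xrightarrow{\alpha}u'$, where $O$ consists of outputs and $\alpha$ is $\tau$ or an input at $\Gamma_t$. Then $t\xrightarrow{\alpha}\xrightarrow{O}u'$. This is repeated courtesy.

Relate $(s,I,O)$ to $t$ when they have the same interface and, for some $u$,
$$s\xrightarrow{I}u\quad\text{and}\quad t\xrightarrow{O}u.$$
Declare $\textsf{take}$ and $\textsf{emit}$ administrative. We check (I1) rule by rule.

- $\textsf{recv}$ of $m$. Receptivity gives $u\xrightarrow{m}u'$, and (F3) gives $t\xrightarrow{m}t'\xrightarrow{O}u'$. So $(s,I+m,O)$ is related to $t'$.
- $\textsf{send}$ of $o$. By (F1), $t\xrightarrow{o}t'\xrightarrow{O-o}u$.
- $\textsf{take}$ of $m$. By (F1) and uniqueness, $s'\xrightarrow{I-m}u$. The new state is still related to $t$.
- $\textsf{emit}$ of $o$. By (F2), $s'\xrightarrow{I}u'$ and $t\xrightarrow{O+o}u'$. The new state is still related to $t$.
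- $\textsf{step}$. By (F2) and (F3), $s'\xrightarrow{I}u'$ and $t\xrightarrow{\tau}t'\xrightarrow{O}u'$.

For (I2), let $t\xrightarrow{\alpha}t'$. If $\alpha$ is an input, it is matched by $\textsf{recv}$, by the first case above and uniqueness.

Otherwise, first take all of $I$, reaching $(u,\emptyset,O)$. Then apply secrecy successively along the path $t\xrightarrow{O}u$. There are two outcomes.

- At some stage $\alpha$ coincides with an output $o\in O$, up to introduced names. These names are bound in $(u,\emptyset,O)$, so we may assume $o=\alpha$. Then $t'\xrightarrow{O-o}u$, and $\textsf{send}$ matches the transition.
- We obtain $u\xrightarrow{\alpha}u'$ and $t'\xrightarrow{O}u'$. If $\alpha=\tau$, it is matched by $\textsf{step}$. If $\alpha$ is an output, it is matched by $\textsf{emit}$ followed by $\textsf{send}$.

An infinite administrative path contains only finitely many $\textsf{take}$ steps, so it yields an infinite path of outputs of $S$. This is impossible if $S$ is finitary. Lemma 2 concludes the proof. ∎

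## B Additional material for Section 4

**Proof of Theorem 7.** Write a state of $\llbracket P\rrbracket\parallel K$ as a single term. The two tags of a shared handle hold an I-name $a$ and an O-name $b$, with the same payload and affinity. We write this pair of tags as a *link* $a\rightsquigarrow b$. A synchronisation is then a *forwarding step*
$$
\overline{a^*}\langle p[\tilde y]\rangle\mid a\rightsquigarrow b\;\longrightarrow\;\nu\tilde x\,\big(\overline b\langle p[\tilde x]\rangle\mid a\rightsquigarrow b\mid\textstyle\prod_jL_j\big).
$$
Here $L_j$ is $x_j^*\rightsquigarrow y_j$ if $y_j$ is an O-name, and $y_j\rightsquigarrow x_j^*$ if it is an I-name. An affine link is deleted when used. We declare forwarding steps administrative. The other transitions are reductions and moves on unshared handles.

*The link graph.* Each link $a\rightsquigarrow b$ gives an edge from the channel of $a$ to the channel of $b$. By the 1-input property, a channel has at most one outgoing edge.

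The graph is acyclic. Initially, each edge has an endpoint of degree one, namely the channel created in $\llbracket P\rrbracket$ for the shared name. Each edge added later has a fresh endpoint of degree one. So every channel has a unique maximal path, and this path is finite.

*Collapse.* To contract $a\rightsquigarrow b$, delete the link and the restriction of $a$, and substitute $b$ for $a^*$. The *collapse* of a state contracts all its links. It replaces each O-name by the O-name of the last channel on its path, so the order of contraction is irrelevant. The initial state collapses to $K[P]$, up to renaming of bound names. We show that collapse is a terminating implementation.

*(I1).* A forwarding step does not change the collapse. If $y_j$ is an O-name, contracting $L_j$ substitutes $y_j$ for $x_j$. If $y_j$ is an I-name, it renames the channel of $y_j$ to that of $x_j$. After contracting all $L_j$, the two sides differ only in the subject of the message, and contracting $a\rightsquigarrow b$ removes this difference. In the affine case neither $a$ nor $a^*$ occurs after the step, so their restriction can be discarded.

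A communication or an output move consumes a message at some $c^*$, where $c$ is held by a receiver or by an unshared tag. Then $c$ is not the source of a link, so $c^*$ is unaffected by collapse. The collapse performs the same transition, with the corresponding result. Input moves and destructor steps commute with the substitution as well.

*(I2).* A transition of the collapse that consumes no message is the image of a transition of the original state. Any other transition consumes the image of a message whose path ends at the channel concerned. Forward that message along its path. This takes finitely many steps, and changes neither the collapse nor the image of the message. The transition can now be performed, and by (I1) its result collapses to the required state.

*Termination.* Forwarding preserves the number of messages and the payload type of each. The links it creates have payload types strictly smaller than that of the forwarded message.

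Suppose there were an infinite sequence of forwarding steps. Among the messages forwarded infinitely often, choose one whose type has maximal size. From some point on, no link of that payload type is created. The message then moves forever in a finite acyclic graph, a contradiction. Lemma 2 concludes the proof. ∎

## C Additional material for Section 5

**Programming the controller.** For each copyable type $V$ whose lists are needed, take a private O-name $g_V$ with payload $\mathsf{unit}+(V\times\mathsf o\,\mathsf{unit})$. A list is a name $l:\mathsf o\,\mathsf{unit}$ together with a server. The empty list, and the list with head $v$ and tail $l'$, have the servers
$$
!l^*(z).\overline{g_V}\langle\mathsf{inl}\,\star\rangle\qquad\text{and}\qquad !l^*(z).\overline{g_V}\langle\mathsf{inr}\,(v,l')\rangle .
$$
The controller inspects $l$ by running $\overline l\langle\star\rangle\mid g_V^*(z).\,\mathsf{case}\ z\ \mathsf{of}\ \{\dots\}$. Lists are copyable, and no recursive type is needed.

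Numbers are lists of units. This gives increment, decrement and zero test, and hence flowchart programs for all computable functions [17]. Tables are lists of pairs.

Each point $\ell$ of a flowchart becomes a replicated input $!\ell^*(\tilde z).B$. The tuple $\tilde z$ holds the live variables and the I-names $\mathit{box}^*$ and $g_V^*$. The body $B$ executes one instruction, which may create channels and spawn processes, and sends the updated tuple to the next point. Its only free names are non-affine O-names, so the replication is well typed. Non-copyable variables travel in $\tilde z$ until they are used.

Decomposing a received value, and building a value of a given shape, are finite case analyses. Thus $M_S$ is a finite, well-typed process.

**Proof of Theorem 9.** Call a reduction *routine* unless it is a reception at the mailbox.

*Normal forms.* A routine step is a destructor step, a communication with a replicated input, or a communication with a receiver for which only one message exists. The last case covers three kinds of receiver:

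- the names $g_V^*$, since the controller inspects one list at a time;
- affine listeners, by typing;
- affine proxies, since an affine key leaves $\Gamma_s$ when used.

By the 1-input property, the message consumed by a routine step has no other possible consumer. So a routine step commutes with every other transition.

Routine steps also terminate. The controller reaches Wait after finitely many steps. A message sent by the environment passes through at most one listener, and a value sent in case (d) passes through one proxy.

Hence every reachable frame $K$ has a unique routine normal form $K{\downarrow}$. Every non-routine transition of $K$ is also available from $K{\downarrow}$, and the two results have the same normal form.

*The invariant.* By induction on the number of non-routine transitions, a reachable normal form has the following structure.

1. The controller is at Wait. The mailbox contains $\mathsf{go}(e,j)$ for every current option $j$, and all other $\mathsf{go}$ messages are from earlier values of $e$. It contains a $\mathsf{tick}$ exactly when $S$ is not finitary.
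2. The remaining messages are *unread inputs* and *pending outputs*. An unread input was sent by the environment and has not yet been processed by (b). It is either in the mailbox or addressed to an I-name carried by another unread input. A pending output was sent by (d) and has not yet been taken by the environment.
3. Each channel created for $\Gamma$ or for a move has an inner end and an outer end, unless it is affine and that end has been used. The inner end is installed or carried by an unread input. The outer end is held in a tag or carried by a pending output. All names of $\Gamma_s$ are installed.

Each clause is preserved directly by the two rules for visible moves and by cases (a)–(d).

By clause 3, we may use one name for each such channel, as both its key and its handle. The bijection this requires is harmless, because systems are closed under renaming. The unread inputs and pending outputs then form multisets of moves $U$ and $O$. Put
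$$|K|=(s,\;J+U,\;O),$$
computed from $K{\downarrow}$. Declare administrative the routine steps and the receptions of kinds (a), (b) and (c). We show that $K\mapsto|K|$ implements $\mathrm{Buf}(S)$.

*(I1).* Routine steps and receptions (a) and (c) leave $|K|$ unchanged. So does (b), which transfers a move from $U$ to $J$.

An input move adds an element to $U$, and is a $\textsf{recv}$. An output move removes a pending output whose subject has its outer end in a tag, and is a $\textsf{send}$. A reception (d) is a $\textsf{take}$, an $\textsf{emit}$ or a $\textsf{step}$, according to the option.

*(I2).* First pass to $K{\downarrow}$. Every $\textsf{recv}$ and $\textsf{send}$ of $|K|$ is then immediately available.

Any other transition of $|K|$ comes from a transition of $s$. If that transition is an input in $U$, its subject belongs to $\Gamma_s$ and is therefore installed. So the message is in the mailbox, and (b) transfers it to $J$. If $S$ is not finitary, repeat (c) until the transition has been enumerated.

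The transition is now an option, and its $\mathsf{go}$ message is in the mailbox. Receiving that message gives the required step.

*Termination.* If $S$ is finitary, there is no $\mathsf{tick}$. Reception (b) decreases the size of $U$. Reception (a) preserves $U$ and decreases the number of $\mathsf{go}$ messages. Only finitely many routine steps occur between receptions. So there is no infinite administrative path, and Lemma 2 gives both claims. ∎

## D Additional material for Section 8

**Proof of Proposition 17(1).** Identify $(x,f)$ with its images under symmetries. By the extension property, the quotient map is a strong bisimulation, and paths in the quotient lift from any representative. We check the axioms for the quotient.

An input move at the current interface always has an available copy index. Receptivity of $\sigma$ supplies an event for it, and uniformity shows that the resulting state does not depend on the index. This gives receptivity.

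Suppose that $e$ and then $e'$ are added to $x$, under the hypotheses of courtesy in Definition 3. If $e'$ depended on $e$, the dependency would be immediate. Then $\sigma e$ would be the parent of $\sigma e'$, which the hypotheses exclude. So the two events can be exchanged.

For secrecy, let a positive event $e$ and an event $e'$ both extend $x$. If $e=e'$, the transitions differ only in introduced names. Otherwise $x\cup\{e,e'\}$ is a configuration, which closes the square.

If $\sigma$ is computable, the pairs $(x,f)$ serve as codes. ∎

**Proof of Proposition 17(2).** A *run* is a finite path of $S$ from its initial state. Each step is specified by the stage at which it appears in the enumeration, and introduced names are chosen canonically.

Each input step is also decorated with a copy index. Inputs with the same subject have distinct indices, and the index is $0$ on an affine subject. An output at position $n$ gets index $n$, or $0$ if its subject is affine. Every visible step of a run thus determines an event of the game.

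The event structure $E$ has three kinds of event, defined inductively:

- a neutral event for each non-empty run $\rho$;
- a positive event $\rho^+$ for each run $\rho$ ending in an output, lying over the game event of that output;
- a negative event $(c,p,i)$ for each shape $p$ and allowed index $i$, where $c$ is an input slot that is either a name of $\Gamma$ or opened by a visible event of $E$.

Each visible step of a run determines a visible event of $E$ in the evident way. Causality is generated by three rules:

- a run depends on its prefixes and on the negative events of its inputs;
- $\rho^+$ depends on $\rho$;
- a visible event depends on the visible event that opened its slot.

Conflict is generated by two rules. Two runs conflict if neither is a prefix of the other. Two distinct negative events conflict if they have the same slot and index.

The causes of an event are the prefixes of one run, visible events of steps of that run, and possibly a chain of negative events issuing from its last step or from a name of $\Gamma$. They form a finite, conflict-free set.

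A finite configuration consists of the prefixes of one run $\rho$ (possibly empty), some of the positive events of $\rho$, and a conflict-free set of negative events containing those used by $\rho$. It is closed under parents. Its visible events have distinct pairs of slot and index, so it maps injectively to a configuration of the game. All these data are computable.

The four conditions of Definition 16 hold as follows.

- *Receptivity.* A negative event depends directly only on its parent. It conflicts directly only with events having its slot and index.
- *Courtesy.* The only generating dependencies with a positive source or a negative target go from parent to child.
- *Secrecy.* The generating conflicts are between two neutral events or two negative events.
- *Uniformity.* Take as symmetries the isomorphisms that change only the indices of negative events, including their occurrences in runs. Such an isomorphism extends along a negative event by choosing an unused index. It extends along a neutral or positive event by taking the corresponding step. It includes the bijections required by uniformity.

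Finally, map a configuration $x$ with longest run $\rho$ to $(s,I,O)$. Here $s$ is the last state of $\rho$, the multiset $I$ records the negative events of $x$ not used by $\rho$, and $O$ records the outputs of $\rho$ whose positive events are not in $x$.

Adding a negative event is exactly a $\textsf{recv}$. Adding a positive event is exactly a $\textsf{send}$. Extending $\rho$ is exactly a $\textsf{take}$, an $\textsf{emit}$ or a $\textsf{step}$. So this map is a strong bisimulation. ∎

**Proof of Proposition 17(3).** The configurations of the interaction correspond to the pairs $(x,y)$ reachable from $(\emptyset,\emptyset)$ by the following steps, which are its transitions [3, 4]. Either one side adds an event that is neutral or outside the shared game, or both sides add events over the same event of the shared game.

Map $(x,y)$ to the composition of the corresponding states of the quotient systems from part (1). Every step of the interaction is a step of this composition.

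Conversely, the only point to check is a synchronisation, whose two events might have different copy indices. The configurations $x$ and $y$ agree on the shared game. So, by receptivity, the receiver also accepts the event with the sender's index. By uniformity, this gives the same state of its quotient system. Hence the map is a strong bisimulation. ∎
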